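\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\A}{\mathbb{A}}
\newcommand{\s}{\mathbf{s}}

\begin{document}

\title{The Descent of the Quartic Theta Representation of $SO_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose the descent of the theta representation from the four-fold cover of $SO_7$ to the four-fold cover of $SO_4$. Friedberg and Ginzburg conjectured that this descent constructs the quartic theta function, and we prove that it does. We also show that the descent is strictly larger than the theta representation. It has one nonzero summand for each finite set of finite places of even cardinality. The empty set gives exactly the residual theta representation, and every other set gives cuspidal theta representations. The summands are separated by the center of $SO_4$, which inverts a torus of $SO_7$ whose cover is not abelian. The same mechanism shows that the analogous descents in higher rank have infinite length.
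\end{abstract}

\noindent
MSC2020 Subject Classification: Primary 11F70; Secondary 11F27, 11F30, 11F55

\section{Introduction}

This paper concerns a global integral that carries theta functions on one covering group to automorphic functions on a smaller one. Theta functions on covers of degree greater than two are defined as residues of Eisenstein series, and the definition says little about their Fourier coefficients. A second construction is therefore valuable, provided one can identify what it produces. We first describe the setting.

Let $F$ be a number field containing the eighth roots of unity, with adeles $\A$. Let $\Theta$ be the theta representation of the four-fold cover of $G=SO_7$. Let $U$ be the unipotent radical of the parabolic subgroup with Levi part $GL_1\times SO_5$, and let $\psi_U$ be a character of $U(F)\backslash U(\A)$ whose stabilizer in $SO_5$ is the split group $H=SO_4$. For $\theta\in\Theta$, the integral
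\begin{equation}\label{descent}
f_\theta(h)=\int\limits_{U(F)\backslash U(\A)}\theta(uh)\,\overline{\psi_U(u)}\,du
\end{equation}
is a genuine automorphic function on the cover $\tilde H(\A)$. The {\sl descent} $\sigma$ is the space of those $f_\theta$ that are finite under a maximal compact subgroup of $\tilde H(\A)$. The group $\tilde H(\A)$ also has its own theta representation $\Theta_H$, whose restriction to either root subgroup $SL_2$ consists of quartic theta functions.

The integral \eqref{descent} was introduced by Friedberg and Ginzburg \cite{FG1}, who adapted the descent method of Ginzburg, Rallis and Soudry \cite{GRS2} to higher covers. They showed that its values are square integrable and that $\sigma$ has nonzero projection to $\Theta_H$. They also showed that, at suitable primes, the Whittaker coefficients of $\sigma$ obey the relations that Patterson \cite{Pa,EP} predicted for the quartic theta function. They left open whether the descended functions are theta functions, and made the following conjecture (the orthogonal case of \cite{FG1}, Conjecture 1).

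\begin{conjecture}\label{conj}
The theta function on $\tilde H(\A)$ may be constructed by the descent \eqref{descent}.
\end{conjecture}

One may ask for this in two senses: that $\Theta_H\subset\sigma$, or that $\Theta_H=\sigma$. The stronger sense is the one conjectured in \cite{FG2} for covers of symplectic groups. In both, the difficulty lies in the cuspidal part of $\sigma$. We prove the inclusion and disprove the equality.

The center $\{\pm I_4\}$ of $H(F_v)$ lifts canonically to a central subgroup $\{1,z_v\}$ of $\tilde H(F_v)$. For a finite set $S$ of places, let $\sigma_S$ be the subspace of $\sigma$ on which $z_v=-1$ for $v\in S$ and $z_v=1$ for $v\notin S$. Then $\sigma=\bigoplus_S\sigma_S$.

\begin{theorem}\label{main}
{\bf 1)} $\sigma_\emptyset=\Theta_H$, as spaces of automorphic forms.\\
{\bf 2)} $\sigma_S\neq0$ if and only if $S$ consists of an even number of finite places.\\
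{\bf 3)} If $S\neq\emptyset$, then $\sigma_S$ is cuspidal, and each irreducible summand of its closure in $L^2$ is isomorphic to $\Theta_H$ at almost all places.
\end{theorem}

Thus the descent constructs $\Theta_H$ together with infinitely many cuspidal theta representations, in the terminology of \cite{FG3}. This resembles the decomposition of the Weil representation of the double cover of $SL_2$ into even and odd local pieces; see Gelbart and Piatetski-Shapiro \cite{GPS}. We do not decide whether the cuspidal summands $\sigma_S$ are irreducible, and we do not treat the sextic descent from $Sp_4$ that is also considered in \cite{FG1}.

The inclusion $\Theta_H\subset\sigma$ cannot be detected at the unramified places, since by Part 3 the cusp forms in $\sigma$ look like $\Theta_H$ there. We use the central character instead, together with Flicker's classification \cite{Fl} of theta representations on covers of $GL_2$. No archimedean integral has to be computed. For the non-vanishing, we pass to a Fourier coefficient of $\Theta$ whose stabilizer is a split group $O_2$ in which $-I_4$ is a reflection.

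Section~\ref{notation} fixes notation and lists the known facts about $\Theta$ that we use. Section~\ref{integral} sets up the integral and the action of the center. In Section~\ref{constant} we compute Jacquet modules and obtain Part 3. Section~\ref{analysis} identifies $\sigma_\emptyset$, and Section~\ref{nonvanishing} proves non-vanishing, completing Parts 1 and 2. Section~\ref{higher} treats higher rank.

\section{Notation}\label{notation}

Fix a nontrivial character $\psi$ of $F\backslash\A$, a primitive eighth root of unity $\zeta\in F$, and an embedding of $\mu_8$ in $\mathbb C^\times$. All archimedean places of $F$ are complex, and $-1=\zeta^4$ is a fourth power. Jacquet modules are unnormalized.

Let $V$ have basis $v_1,v_2,v_3,v_0,v_{-3},v_{-2},v_{-1}$ and the symmetric form $(v_i,v_j)=\delta_{i,-j}$. Put $G=SO(V)$. Its diagonal torus $T$ consists of the elements
$$t=\mathrm{diag}(t_1,t_2,t_3,1,t_3^{-1},t_2^{-1},t_1^{-1}).$$
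The roots are $\pm e_i\pm e_j$ and $\pm e_i$. We write $X_\gamma$ for the root group of $\gamma$ and $h_\gamma$ for its coroot.

As in \cite{FG1}, $\tilde G$ is the restriction to $G$ of the eight-fold cover of $SL_7$, locally or over $\A$, and a tilde denotes inverse image in $\tilde G$. The group $G(F)$ and all unipotent subgroups lift canonically. The $SL_2$ attached to a long root carries the four-fold cover. The commutator of lifts of $t,t'\in T$ is
\begin{equation}\label{commutator}
\prod_{i=1}^3(t_i,t_i')_4^{\pm1},
\end{equation}
where the fixed sign depends on conventions. The eighth order Hilbert symbol is trivial on pairs of fourth powers. Hence the standard section $\s$ is a homomorphism on the group $T^4$ of fourth powers, commutes there with conjugation by the Weyl group, and agrees there with the standard sections of the long root subgroups $SL_2$. The center of $\tilde T$ is $\mu_8\,\s(T^4)$.

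We take $\Theta$ to be the space of smooth vectors in the residual representation defined in \cite{FG1}, Section 3. We use three of its properties. In the first two, $v$ lies outside a finite set $\Sigma$ containing the places above $2$ and $\infty$.

\begin{itemize}
\item[(P1)] $\Theta_v$ embeds in a principal series. Its Jacquet module along the Borel subgroup is irreducible, and $\s(t)$, $t\in T(F_v)^4$, acts on it by $|t_1|^{7/4}|t_2|\,|t_3|^{1/4}$. Consequently its Jacquet module along every standard parabolic subgroup is irreducible.
\item[(P2)] Neither $\Theta_v$ nor its Jacquet module to $GL_1\times SO_5$ is generic.
\item[(P3)] $\Theta$ has a nonzero Fourier coefficient along a maximal unipotent subgroup for any character that is nontrivial on the two long simple roots and trivial on the short one.
\end{itemize}

For (P1) see Kazhdan and Patterson \cite{KP}, Theorem I.2.9, and its extension to all split groups in Gao \cite{Gao}, Section 2. Property (P2) is \cite{FG1}, Lemma 2, whose proof is local. It also follows from the bound of \cite{Gao}, Section 3, because the signed permutations have no free orbit on $(\mathbb Z/4)^2$ or $(\mathbb Z/4)^3$. Property (P3) holds because the constant term of $\Theta$ along the parabolic subgroup with Levi part $GL_3$ is a theta representation (\cite{FG1}, Section 3), and the theta representation of the four-fold cover of $SL_3$ is globally generic (\cite{KP}, Section II.2).

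We also use root exchange (\cite{GRS1}, Lemma 2.2; \cite{GRS2}, Section 7.1; for covers, \cite{FG1}, Section 2.2). Let $C$ be a unipotent group with a character $\psi_C$. Let $X$ and $Y$ be products of root groups that normalize $C$ and $\psi_C$. Suppose that $CX$ and $CY$ are groups, abelian modulo $C$, to which $\psi_C$ extends trivially. Suppose also that $[X,Y]\subset C$ and that $\psi_C([x,y])$ is a perfect pairing. Then the Fourier coefficients satisfy
\begin{equation}\label{exchange}
\theta^{CY,\psi_C}(g)=\int_{Y(\A)}\theta^{CX,\psi_C}(yg)\,dy,
\end{equation}
with absolute convergence, and likewise with $X$ and $Y$ interchanged. For a smooth representation $\pi$ at a finite place, integration over $X$ gives an isomorphism
\begin{equation}\label{localexchange}
\pi_{CX,\psi_C}\cong\pi_{CY,\psi_C}\otimes\delta_X .
\end{equation}
It is equivariant for any group normalizing all the data, and $\delta_X$ is the modulus of the action of that group on $X$.

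\section{The Integral}\label{integral}

The group $U$ has roots $e_1$, $e_1\pm e_2$, $e_1\pm e_3$. The characters of $U$ with split stabilizer $SO_4$ form one orbit under the rational points of the Levi subgroup, so we may take
$$\psi_U(u)=\psi\big((uv_0,v_{-1})\big).$$
This character is supported on the root $e_1$, and $H$ is the special orthogonal group of the span of $v_{\pm2},v_{\pm3}$. Its torus $T_H$ is given by $t_1=1$, and its positive roots are
$$\alpha=e_2+e_3,\qquad \beta=e_2-e_3 .$$
Put $N_H=X_\alpha X_\beta$. The root subgroups $SL_2^\alpha$ and $SL_2^\beta$ commute with each other.

Let $I$ be the space of smooth genuine functions $\phi$ on $N_H(\A)T_H(F)\backslash\tilde H(\A)$, finite under the maximal compact subgroup, such that
\begin{equation}\label{I}
\phi(\s(t)h)=|t_2|^{3/4}\phi(h)\qquad(t\in T_H(\A)^4).
\end{equation}
The group $T_H(F)\,\mu_8\,\s(T_H(\A)^4)$ is maximal abelian in $\tilde T_H(\A)$ (compare \cite{KP}, Section II.1). So $I$ is a principal series $\otimes_v I_v$. Its normalized exponent is $-(\alpha+\beta)/8$, which is strictly antidominant. By the Langlands classification (see \cite{BJ} for covers), each $I_v$ has a unique irreducible submodule $\Theta_{H,v}$. The theta representation $\Theta_H$ is the space of residues of Borel Eisenstein series at the opposite exponent. The constant term identifies it with $\otimes_v\Theta_{H,v}\subset I$.

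Let $z=h_\alpha(-1)=h_\beta(-1)$, the element $-I_4$ of $H$. It lies in $T^4$, and we let $z_v$ be its image under $\s$ at the place $v$. The element $z_v$ commutes with $\tilde T_H(F_v)$ and with the root groups of $H$, so it is central in $\tilde H(F_v)$. Thus we obtain a compact central subgroup
$$\mathcal Z=\prod_v\{1,z_v\}\subset\tilde H(\A),$$
in which $\prod_vz_v$ is the rational element $z$.

The characters of $\mathcal Z$ are indexed by the finite sets $S$ of places. Let $P_S$ be the projector on the corresponding eigenspace of $\Theta$. We say that vectors in its image have {\sl type} $S$. Every $\theta\in\Theta$ is a finite sum of such vectors, and $\theta\mapsto f_\theta$ commutes with right translation by $\tilde H(\A)$. This gives $\sigma=\bigoplus_S\sigma_S$. Projecting to the isotypic components under the maximal compact subgroup, we see that $\sigma_S=0$ if and only if $f_\theta=0$ for every $\theta$ of type $S$.

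Since $z$ is rational and central, $f(hz)=f(h)$ for all $f\in\sigma$. Hence
\begin{equation}\label{odd}
\sigma_S=0\quad\text{if $|S|$ is odd.}
\end{equation}

\section{Constant Terms}\label{constant}

We now carry out a local version of the constant term computation of \cite{FG1}. Let $v\notin\Sigma$, and let $J_v$ be the twisted Jacquet module of $\Theta$ with respect to $U(F_v)$ and $\psi_U$. Here $\Theta$ is regarded as a multiple of $\Theta_v$. The map $\theta\mapsto f_\theta$ factors through $J_v$.

\begin{proposition}\label{jacquet}
For $\gamma\in\{\alpha,\beta\}$ and $x\in F_v^\times$, the element $\s(h_\gamma(x^4))$ acts on $(J_v)_{X_\gamma}$ by $|x|^3$. For $t\in T_H(F_v)^4$, the element $\s(t)$ acts on $(J_v)_{N_H}$ by $|t_2|^{3/4}$.
\end{proposition}

\begin{proof}
Consider the element of $G(F)$ that interchanges $v_3$ and $v_{-3}$, fixes $v_{\pm2}$, and negates $v_1,v_0,v_{-1}$. It preserves $U$, $\psi_U$ and $H$, and it interchanges $\alpha$ and $\beta$. So we may take $\gamma=\alpha$.

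Write $\psi_1$ for the character supported on the root $e_1$. Apply \eqref{localexchange} with the following sets of roots:
$$C:\ e_1,\ e_1+e_2,\ e_1+e_3,\ e_2+e_3;\qquad X:\ e_1-e_2,\ e_1-e_3;\qquad Y:\ e_2,\ e_3 .$$
Here $CX=UX_\alpha$, and $U'=CY$ has the roots $e_i$ and $e_i+e_j$. We obtain
\begin{equation}\label{step1}
(J_v)_{X_\alpha}\cong\Theta_{U',\psi_1}\otimes|\det|^{-1}
\end{equation}
as modules for the cover of $GL_2=GL(\langle v_2,v_3\rangle)$.

Now use the simple roots $e_2-e_3$, $e_3-e_1$, $e_1$. The abelian group $A=X_{e_2-e_1}X_{e_3-e_1}$ acts on $\Theta_{U',\psi_1}$. Its nontrivial characters are all conjugate under $GL_2$ to a character $\psi_A$ supported on $e_3-e_1$. The group $X_{e_2-e_3}$ acts on
$$M=(\Theta_{U',\psi_1})_{A,\psi_A}.$$
The coinvariants of $M$ for a nontrivial character of this group form a Whittaker module of $\Theta$. Those for the trivial character form a Whittaker module of the Jacquet module to $GL_1\times SO_5$. Both vanish by (P2), so $M=0$. Therefore $A$ acts trivially, and
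\begin{equation}\label{step2}
\Theta_{U',\psi_1}=(\Theta_{U''})_{X_{e_1},\psi_1},
\end{equation}
where $U''$ is the unipotent radical of the stabilizer of $\langle v_2,v_3\rangle$.

Let $t\in T_H(F_v)^4$. By (P1), applied in this ordering of the coordinates, $\s(t)$ acts on $(\Theta_{U''})_{X_\beta X_{e_1}}$ by $|t_2|^{7/4}|t_3|$. It is central in the cover of $GL_1^2\times SO_3$, so it acts by the same scalar on the isotypic module $(\Theta_{U''})_{X_\beta}$. If $t=h_\alpha(x^4)$, it is central in the cover of $GL_2\times SO_3$, and acts by that scalar on $\Theta_{U''}$ itself. Both assertions now follow from \eqref{step1} and \eqref{step2}, since
$$|t_2|^{7/4}|t_3|\cdot|t_2t_3|^{-1}=|t_2|^{3/4}.\qedhere$$
\end{proof}

Let $f=f_\theta$ and $\gamma\in\{\alpha,\beta\}$. By the Proposition, the constant term of $f$ along $X_\gamma$ satisfies
\begin{equation}\label{const}
f^{X_\gamma}\big(\s(h_\gamma(x^4))\,h\big)=|x|^3f^{X_\gamma}(h)
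\end{equation}
for $x\in F_v^\times$, $v\notin\Sigma$. It also satisfies \eqref{const} for $x\in F^\times$. These elements generate a dense subgroup of $\A^\times$, by weak approximation, so \eqref{const} holds for every idele $x$. In the same way $f^{N_H}$ satisfies \eqref{I}.

Take $x$ to be $\zeta$ at one place $v$, which may now be any place, and $1$ elsewhere. Then \eqref{const} says that $z_v$ fixes $f^{X_\gamma}$. So if $\theta$ has type $S\neq\emptyset$, both constant terms of $f$ vanish. As $f$ has uniform moderate growth, it is rapidly decreasing (\cite{MW}, Section I.2) and lies in the cuspidal part of $L^2$.

Let $\pi$ be an irreducible summand of the closure of $\sigma_S$. For almost all $v$, the component $\pi_v$ is an unramified quotient of $J_v$. Its Jacquet module along $N_H$ is then a nonzero quotient of $(J_v)_{N_H}$. By the Proposition and Frobenius reciprocity, $\pi_v$ embeds in $I_v$, so $\pi_v\cong\Theta_{H,v}$. This proves Part 3 of Theorem~\ref{main}.

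\section{Analysis of $\sigma_S$ when $S$ is empty or contains an archimedean place}\label{analysis}

Let $v$ be finite. Call an irreducible genuine representation of the four-fold cover of $SL_2(F_v)$ or $GL_2(F_v)$ {\sl exceptional} if its Jacquet module is nonzero and $\s(\mathrm{diag}(x^4,x^{-4}))$ acts on it by $|x|^3$. For $GL_2$ we use the cover with $c=0$ in the notation of \cite{KP}, and these are the exceptional representations of that paper. For $SL_2$ the condition is preserved under conjugation by $GL_2(F_v)$.

We need the following part of Flicker's global correspondence (\cite{Fl}, Section 5; see also \cite{FG3}, Theorem 1 and the remarks after it).

\begin{theorem}[Flicker]\label{flicker}
Let $\Pi$ be an irreducible genuine unitary cuspidal representation of the four-fold cover of $GL_2(\A)$ that is exceptional at almost all places. Then there is a Hecke character $\chi$, which is not a fourth power, such that $\Pi_v$ corresponds to $\chi_v\circ\det$ at every place. In particular $\s(x^4I_2)$ acts on $\Pi$ by $\chi(x)^2$, and $\chi_v$ is trivial on $\mu_4$ when $v$ is complex.
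\end{theorem}

The last assertion reflects the fact that at a complex place the correspondence raises the inducing characters to the fourth power. We transfer the theorem to $SL_2$. The group $\mathcal Z$ lies in the cover of each $SL_2^\gamma(\A)$, so it makes sense to speak of the type of a representation of that cover.

\begin{lemma}\label{sl2}
Let $\pi$ be an irreducible genuine cuspidal representation of the four-fold cover of $SL_2(\A)$, of type $S$, that is exceptional at almost all places. Then $S$ is nonempty and contains no archimedean place.
\end{lemma}

\begin{proof}
Let $Z$ be the center of $GL_2$. The group $Z(\A)^4$ contains $\mu_2(\A)$ and lifts by $\s$ to a central subgroup. Extend the central character of $\pi$ to a unitary character $\omega$ of $Z(F)^4\backslash Z(\A)^4$.

The group $G'=GL_2(F)Z(\A)^4SL_2(\A)$ is closed, normal and cocompact in $GL_2(\A)$. An element of $F^\times$ that is everywhere locally an eighth power is an eighth power, because $\mu_8\subset F$. It follows that
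$$GL_2(F)Z(\A)^4\cap SL_2(\A)=SL_2(F)\mu_2(\A).$$
So restriction identifies the genuine functions on $GL_2(F)\backslash\tilde G'$ having character $\omega$ with the genuine automorphic functions of type $S$ on the cover of $SL_2(\A)$. The cuspidal spectrum of the cover of $GL_2(\A)$ with character $\omega$ is thus induced from the cuspidal spectrum of type $S$, viewed as a representation of $\tilde G'$.

Induce the closed span of the $GL_2(F)$-conjugates of $\pi$, and let $\Pi$ be an irreducible summand. At a finite place, the restriction of $\Pi_v$ to the cover of $SL_2(F_v)$ is a sum of conjugates of $\pi_v$, of which there are finitely many up to isomorphism. Hence $\Pi_v$ is exceptional whenever $\pi_v$ is.

Let $\chi$ be given by Theorem~\ref{flicker}. Then for every place $v$,
$$\chi_v(\zeta^2)=\chi_v(\zeta)^2=\omega_v(-1).$$
So $S$ is exactly the set of places at which $\chi_v$ is nontrivial on $\mu_4$. In particular $S$ contains no archimedean place. If $S$ were empty, $\chi$ would be trivial on $\mu_4(\A)$. The image of that group is the full $4$-torsion subgroup of $F^\times\backslash\A^\times$, so $\chi$ would be a fourth power. This is excluded by Theorem~\ref{flicker}.
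\end{proof}

Now suppose that $S$ is empty or contains an archimedean place, and let $\theta$ have type $S$. We claim that for $\gamma\in\{\alpha,\beta\}$ and $h\in\tilde H(\A)$,
\begin{equation}\label{orth}
g\mapsto f_\theta(gh)\ \text{ is orthogonal to all cusp forms on }\widetilde{SL}{}_2^\gamma(\A).
\end{equation}
Indeed, suppose that it pairs nontrivially with an irreducible cuspidal representation $\pi$. Then $\pi$ has type $S$, and $\pi_v$ is a quotient of $J_v$ for $v\notin\Sigma$. When $\pi_v$ is unramified, its Jacquet module is a nonzero quotient of $(J_v)_{X_\gamma}$. So $\pi_v$ is exceptional by Proposition~\ref{jacquet}, and this contradicts Lemma~\ref{sl2}.

If $S$ contains an archimedean place, the functions in \eqref{orth} are also cuspidal, by Section~\ref{constant}. Hence they vanish, and
\begin{equation}\label{arch}
\sigma_S=0\quad\text{if $S$ contains an archimedean place.}
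\end{equation}

It remains to consider $S=\emptyset$. We saw that $f\mapsto f^{N_H}$ maps $\sigma_\emptyset$ to $I$. This map is injective. For if $f^{N_H}=0$, then the translates of $f^{X_\alpha}$ are cuspidal on $SL_2^\beta$. They are averages of the functions \eqref{orth}, so they vanish. Then the translates of $f$ are cuspidal on $SL_2^\alpha$, and they vanish by \eqref{orth} again.

Since $I$ has an infinitesimal character, the elements of $\sigma_\emptyset$ are automorphic forms. By \eqref{orth}, their cuspidal components vanish along $H$ and along both maximal parabolic subgroups. The same is true of $\Theta_H$. Thus every form in $\sigma_\emptyset+\Theta_H$ is concentrated on the Borel subgroup, with exponent $-(\alpha+\beta)/8$. Such forms are determined by their constant terms along $N_H$ and are square integrable (\cite{MW}, Sections I.3 and I.4.11). Therefore $\sigma_\emptyset+\Theta_H$ is a semisimple module that embeds in $I$. But $I$ has only one irreducible submodule. We have proved the following.

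\begin{proposition}\label{empty}
Either $\sigma_\emptyset=0$ or $\sigma_\emptyset=\Theta_H$.
\end{proposition}

\section{Non-vanishing}\label{nonvanishing}

Let $R$ be the unipotent radical of the stabilizer of $\langle v_1,v_2\rangle$. Its roots are $e_1$, $e_2$, $e_1\pm e_3$, $e_2\pm e_3$ and $e_1+e_2$. Put
$$w_1=v_0,\qquad w_2=v_3-\tfrac12v_{-3},\qquad w_3=v_3+\tfrac12v_{-3}.$$
These vectors are orthogonal, of norms $1,-1,1$. So $E=\langle w_1,w_2\rangle$ is a hyperbolic plane. Define
$$\psi_R(r)=\psi\big((rw_1,v_{-1})+(rw_2,v_{-2})\big),\qquad
\lambda(\theta)=\int\limits_{R(F)\backslash R(\A)}\theta(r)\,\overline{\psi_R(r)}\,dr .$$
This is a Fourier coefficient for the orbit $(3^21)$.

Embed $O(E)$ in $G$ as follows. It acts on $E$ in the given way, on $\langle v_1,v_2\rangle$ through $w_i\mapsto v_i$, on $\langle v_{-1},v_{-2}\rangle$ by the dual action, and on $w_3$ by the determinant. This group preserves $R$ and $\psi_R$, so $\lambda$ is invariant under its rational points. The reflection in $w_2$ is the element $z$. Hence $z$ inverts the split torus $D=SO(E)\cong GL_1$. This torus is conjugate to $\{t_1=t_2=t_3\}\subset T$. By \eqref{commutator}, the commutator on $\tilde D$ is therefore
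\begin{equation}\label{heis}
(a,b)_4^{\pm3}.
\end{equation}

\begin{lemma}\label{lambda}
The functional $\lambda$ is not zero. If $\lambda\circ P_S\neq0$, then $\sigma_S\neq0$.
\end{lemma}

\begin{proof}
Conjugating by $GL_2(F)\times SO_3(F)$, we may replace $(w_1,w_2)$ by $(v_3,v_{-3})$. The character is then supported on $e_1-e_3$ and $e_2+e_3$. Exchange the root $e_2-e_3$ for $e_1-e_2$, and then $e_2$ for $e_3$. The resulting group has the roots
$$e_1,\quad e_3,\quad e_1\pm e_2,\quad e_1\pm e_3,\quad e_2+e_3 .$$
It lies in the maximal unipotent subgroup with simple roots $e_1-e_3$, $e_2+e_3$, $-e_2$, and its character is the restriction of a character as in (P3). So the coefficient along it is not identically zero, and by \eqref{exchange} neither is $\lambda$.

For the second assertion we return to the original $\psi_R$. Let
$$W(\theta)=\int\limits_{N_H(F)\backslash N_H(\A)}f_\theta(n)\,\overline{\psi_R(n)}\,dn .$$
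Apply \eqref{exchange} with $C=R\cap UN_H$, $X=X_{e_1-e_2}$ and $Y=X_{e_2}$, so that $CX=UN_H$ and $CY=R$. The group $\mathcal Z$ normalizes $Y(\A)$ and preserves its measure. Thus for $c\in\mathcal Z$,
$$\lambda(c\,\theta)=\int_{Y(\A)}W(yc\,\theta)\,dy=\int_{Y(\A)}W(cy\,\theta)\,dy .$$
Integrating over $\mathcal Z$ against the character indexed by $S$, we obtain
\begin{equation}\label{transfer}
\lambda(P_S\theta)=\int_{Y(\A)}W(P_S\,y\,\theta)\,dy .
\end{equation}
If $\sigma_S=0$, then $W\circ P_S=0$, and so $\lambda\circ P_S=0$.
\end{proof}

Call a finite set $S$ of places {\sl admissible} if $\lambda(d\,\theta)\neq0$ for some $\theta$ of type $S$ and some $d\in\tilde D(\A)$. The next lemma shows that admissibility does not depend on the finite places in $S$.

\begin{lemma}\label{flip}
If $S$ is admissible and $v$ is a finite place, then $S\cup\{v\}$ and $S\smallsetminus\{v\}$ are both admissible.
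\end{lemma}

\begin{proof}
Let $\Gamma=\tilde D(\A)\mathcal Z$. Let $Q$ be the quotient of $\Theta$ by the $\Gamma$-stable subspace
$$\{\theta:\lambda(g\,\theta)=0\text{ for all }g\in\Gamma\}.$$
Then $S$ is admissible exactly when $Q$ contains a nonzero vector of type $S$. Take such a vector, and let $Q'$ be the span of its translates under $\tilde D(F_v)$. This space is stable under $z_v$, and the factors of $\mathcal Z$ away from $v$ act on it by the signs prescribed by $S$.

Suppose that $z_v$ acts on $Q'$ by a scalar. Let $\tilde a$ be a lift of $a\in D(F_v)$. Then $z_v\tilde az_v^{-1}\tilde a^{-1}$, which is a lift of $a^{-2}$, acts trivially on $Q'$. Since $Q'$ is genuine, \eqref{heis} gives
$$1=(a^2,b)_4=(a,b)_2\qquad\text{for all }a,b\in F_v^\times.$$
This is false at a finite place. So $z_v$ has both eigenvalues on $Q'$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. By \eqref{arch} and Lemma~\ref{lambda}, $\lambda\circ P_S=0$ whenever $S$ contains an archimedean place. This has two consequences.

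First, since $\lambda\ne0$, some set of finite places is admissible. By Lemma~\ref{flip}, every finite set of finite places is admissible.

Second, $\lambda$ is invariant under $z_v$ for each complex place $v$. It is also invariant under $D(F)$. So it is invariant under the commutator of $z_v$ with $a\in D(F)$, which is the element $a^{-2}$ of $D(F_v)$ in the split cover at $v$. These elements are dense in $D(F_v)$. Hence $\lambda$ is invariant under $D(F_\infty)$.

Let $S$ consist of an even number of finite places. Choose $\theta$ of type $S$ and $d\in\tilde D(\A)$ with $\lambda(d\,\theta)\neq0$. Choose a compact open subgroup $\Omega$ of the finite ideles whose inverse image in $\tilde D(\A)$ acts on $\theta$ by scalars. The group $F^\times F_\infty^\times\backslash\A^\times/\Omega$ is finite. By Dirichlet's theorem for ray classes, the class of $d$ contains a uniformizer at some finite place $w\notin S$. If $\varpi\in\tilde D(F_w)$ is a lift of this uniformizer, the invariance properties of $\lambda$ give $\lambda(\varpi\theta)\neq0$.

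Put
$$\theta'=\varpi\theta+z_w\varpi\theta .$$
This vector has type $S$. The element $\prod_{v\neq w}z_v$ commutes with $\varpi$ and acts on $\theta$ by $(-1)^{|S|}=1$. Therefore $z_w\varpi\theta=z\,\varpi\theta$. As $\lambda$ is invariant under the rational element $z$,
$$\lambda(\theta')=2\lambda(\varpi\theta)\neq0 .$$
By Lemma~\ref{lambda}, $\sigma_S\neq0$. Together with \eqref{odd} and \eqref{arch}, this proves Part 2. The case $S=\emptyset$, combined with Proposition~\ref{empty}, proves Part 1. \qed

\section{Higher Rank}\label{higher}

Friedberg and Ginzburg suggest in \cite{FG1} that the construction for $SO_7$ should extend to larger orthogonal groups. We close by showing that the natural extension is never irreducible.

Let $r\geq2$ and $k=2r-1$, and suppose that $\mu_{4r}\subset F$. Restrict the $4r$-fold cover of $SL_{2k+1}$ to the split group $G=SO_{2k+1}$, and let $\Theta$ be the theta representation. Write the quadratic space as $V_1\oplus V'$, with $V_1$ split of dimension $k$ and $V'$ split of dimension $2r$, and put $H=SO(V')$. Let $U$ be the unipotent radical of the stabilizer of a complete isotropic flag in $V_1$. Let $\psi_U$ be generic on $U\cap SO(V_1)$ and trivial on the remaining root groups. Define $\sigma$ by \eqref{descent}. Since $-1$ is a $2r$-th power, $-I_{2r}\in H(F_v)$ again has a canonical central lift $z_v$ of order two.

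Decompose $V'=V_2\oplus V_0$, where $V_2$ is $V_1$ with the form negated and $\dim V_0=1$. The character $\psi_U$ comes from a principal $\mathfrak{sl}_2$ in $\mathfrak{so}(V_1)$. Take the same $\mathfrak{sl}_2$ in $\mathfrak{so}(V_2)$; it is principal in $\mathfrak{so}(V')$. Let $\lambda$ be the Fourier coefficient attached to the diagonal $\mathfrak{sl}_2$, which has type $(k^21)$. Its stabilizer is a split $O_2$ in which $-I_{2r}$ is a reflection. The commutator on the cover of $D=SO_2$ is $(a,b)_{2r}^{\pm k}$. Its square is nontrivial at each finite place, because $r\geq2$. So Lemma~\ref{flip} remains valid.

Lemma~\ref{lambda} also remains valid. The nilpotent element defining $\lambda$ is regular in the Levi subgroup $GL_k$ that centralizes $D$. The corresponding degenerate Whittaker coefficient of $\Theta$ is nonzero, since the theta representation of the $(k+1)$-fold cover of $SL_k$ is generic (\cite{KP}, Section II.2). The non-vanishing of a degenerate Whittaker coefficient implies that of the coefficient attached to an $\mathfrak{sl}_2$-triple through the same nilpotent element (\cite{GGS}, Theorem C; see \cite{GGKPS} for covers). Thus $\lambda\neq0$.

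To obtain the analogue of \eqref{transfer}, write
$$\mathfrak g=\mathfrak{so}(V_1)\oplus\mathfrak{so}(V')\oplus(V_1\otimes V').$$
Let $\mathfrak m_{i,j}$ be the part of $V_1\otimes V'$ of weights $(i,j)$ for the two copies of $\mathfrak{sl}_2$. Here $i$ and $j$ are even, of absolute value at most $k-1$. Let $\mathfrak n$ be the sum of the positive weight spaces in $\mathfrak{so}(V_1)\oplus\mathfrak{so}(V')$. For $0\leq\tau\leq1$, consider the subalgebra
$$\mathfrak c_\tau=\mathfrak n\oplus\bigoplus_{i+\tau j>1}\mathfrak m_{i,j},$$
with the character that is generic on $\mathfrak n$ and trivial on each $\mathfrak m_{i,j}$. At $\tau=0$ it gives a Whittaker coefficient $W$ of the descent, and at $\tau=1$ it gives $\lambda$.

The subalgebra changes at finitely many values $\tau\in(0,1)$. At each of these, the spaces with $i+\tau j=1$ and $j<0$ leave, and those with $i+\tau j=1$ and $j>0$ enter. For all these spaces $3-k\leq i\leq k-1$. So the character pairs $\mathfrak m_{i,j}$ perfectly with $\mathfrak m_{2-i,-j}$, through their bracket in $\mathfrak{so}(V_1)$. Their brackets in $\mathfrak{so}(V')$ have weight $2/\tau>2$, and the character kills them. Each change is therefore a root exchange, and all the groups involved are normalized by $\mathcal Z$. Applying the argument for \eqref{transfer} at each step, we find that $W\circ P_S=0$ implies $\lambda\circ P_S=0$.

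Finally, prescribe signs at a finite set $\Sigma'$ of finite places. By Lemma~\ref{flip} there are a vector $\theta$ with these signs and $d\in\tilde D(\A)$ such that $\lambda(d\,\theta)\neq0$. By weak approximation and the invariance of $\lambda$ under $D(F)$, we may take $d$ trivial at $\Sigma'$. Then $d\,\theta$ still has the prescribed signs, and Lemma~\ref{lambda} yields the following.

\begin{theorem}
Let $r\geq2$. For every finite set $\Sigma'$ of finite places and every choice of signs $\epsilon_v$, $v\in\Sigma'$, there is a nonzero $f\in\sigma$ with $z_vf=\epsilon_vf$ for all $v\in\Sigma'$. In particular, the descent from $SO_{4r-1}$ to $SO_{2r}$ has infinite length.
\end{theorem}

\end{document}
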